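\documentclass[12pt]{article}
\usepackage{amsmath,slashed}

\begin{document}

\begin{center}
{\Large Hadron Helicity Violation without Power Suppression:\\
Independent Scattering beyond Double Logarithms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Independent quark scattering is known to violate hadron helicity conservation at fixed angle, through amplitudes of unknown normalization suppressed by $Q^{-1.10}$. We show that it also gives violations with no power suppression. Two gluons of equal helicity in an isoscalar tensor meson generate a quark--antiquark wave function which has two units of orbital angular momentum but carries no power of the quark separation. As a result, $K^+\pi^-\to K^0f_2$ proceeds asymptotically through helicity $\pm2$ alone. Its amplitude is smaller than that of the helicity conserving reaction $K^+\pi^-\to K^0\pi^0$ only by $1/\ln^2Q$, and we obtain the normalization and angular dependence of the ratio in closed form. We also extend the double-flip rule to all orders and to baryons, and derive the powers of $\ln Q$ which accompany the mesonic exponents. For double flip in $pp$ scattering the leading allowed relative power is $Q^{-1.08}$, and it comes from a quark--diquark configuration. The analysis rests on the factorization of Botts and Sterman.
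\end{abstract}

\section{Introduction}

Perturbative QCD describes a fixed angle reaction $h_1h_2\to h_3h_4$ at large $Q=\sqrt s$ by two mechanisms. In the first, all valence quarks meet in a single hard scattering~\cite{lb}, and the helicity change
\begin{equation}
\Delta\lambda=\lambda_3+\lambda_4-\lambda_1-\lambda_2
\end{equation}
vanishes at leading power~\cite{bl}. In the second, due to Landshoff~\cite{lan}, pairs of quarks scatter independently at separate points. Sudakov effects weaken this mechanism without removing it~\cite{mue,bs}. For mesons it gives $Q^{-3.83}$, against $Q^{-4}$ for single scattering, so it controls the asymptotic amplitude.

Gousset, Pire and Ralston~\cite{gpr} observed that the separation $b$ of the two scatterings is normal to the scattering plane, so that orbital angular momentum $m$ is not averaged away. In $\pi\pi\to\rho\rho$ they found that single flips vanish, while double flips carry a factor $b^2$ which costs $Q^{-1.10}$ instead of $Q^{-2}$. Their calculation had doubly logarithmic accuracy. It left open the normalization, a further factor $(\ln Q)^K$, and the extension to baryons. We know of no later improvement of this result. In particular, the counting rule of Ji, Ma and Yuan for helicity flip~\cite{jmy} explicitly leaves out independent scattering.

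Here we show that the exponent $1.10$ drops to {\it zero} for the production of an isoscalar tensor meson with helicity $\pm2$. No quark helicity is flipped. Our main result, Eq.~(\ref{main}), gives the asymptotic ratio of a helicity violating to a helicity conserving amplitude, including its constant factor.

Two ingredients have precedents. Braun and Kivel~\cite{bk} showed that a pair of aligned gluons produces the $f_2(1270)$ with helicity $\pm2$ at leading twist in $\gamma^*\gamma$ collisions. In meson--meson scattering, a single hard scattering involving that pair gives $Q^{-4}$, which is still a power below the leading amplitude. Second, perturbative terms proportional to $b^ib^j/b^2$ are familiar from the linear polarization of gluons in transverse momentum resummation~\cite{lin}. We compute a term of this kind in a meson wave function and show that independent scattering retains it.

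The paper proceeds as follows. Section~2 relates helicity change to twist. Section~3 states the factorization we use and derives its asymptotic behavior. The $m=2$ wave function is computed in section~4 and applied in section~5. Section~6 treats baryons and the experimental outlook. Throughout we take three massless flavors, write $\bar x=1-x$, and treat resonances as stable.

\section{Helicity and twist at short distance}

Let $\Psi(x,b)$ be the valence wave function of a hadron of helicity $\lambda$. It is the vacuum to hadron matrix element of $n$ good quark fields with their Wilson lines, where $n=2$ for mesons and $n=3$ for baryons. At small separations it has an expansion in light-ray operators,
\begin{equation}\label{ope}
\Psi(x,b)=\sum_O |b|^{\tau_O}\;C_O\otimes\langle0|O|h\rangle,
\qquad \tau_O={\rm tw}(O)-n .
\end{equation}
Here ${\rm tw}$ is the collinear twist, and the power follows from dimensional analysis and boost invariance. The perturbative coefficients $C_O$ contain logarithms and may depend on the {\it direction} of $b$.

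Let $\sigma$ be half the axial charge. For good components it is the sum of the quark and antiquark helicities. Massless perturbation theory conserves $\sigma$, both in $C_O$ and in a hard scattering. The building blocks of $O$ have the following quantum numbers:
\[
\begin{array}{l|cc}
 & {\rm tw} & |\lambda-\sigma|\\ \hline
\hbox{good quark component} & 1 & 0\\
\hbox{bad quark component} & 2 & 1\\
D^+ & 0 & 0\\
D_\perp,\ G^{+\perp} & 1 & 1\\
\hbox{other components of $D$ and $G$} & \ge2 & \le1
\end{array}
\]
An operator with $n_q$ quark fields therefore obeys $|\lambda-\sigma|\le{\rm tw}(O)-n_q$. If $n_q\ge n$, this gives $|\lambda-\sigma|\le\tau_O$.

The only other possibility is a purely gluonic operator in an isoscalar meson. Then $\sigma=0$ and $|\lambda|\le\tau_O+2$. The two extra units matter only when $|\lambda|\ge2$, because a gluonic operator of twist two has $\lambda=0$ or $\pm2$.

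Summing over the four hadrons and using the conservation of $\sigma$, we find
\begin{equation}\label{bound}
\tau\equiv\sum_{i=1}^4\tau_{O_i}\;\ge\;|\Delta\lambda|-2n_g ,
\end{equation}
where $n_g$ is the number of isoscalar mesons with $|\lambda|\ge2$. A single hard scattering is suppressed by $Q^{-\tau}$, which for $n_g=0$ is the rule of Ref.~\cite{jmy}. In independent scattering the suppression is $|b|^\tau$. It is fixed by the twist, and need not equal $|b|^{|m|}$.

\section{Independent scattering: factorization and asymptotics}

\subsection{Factorization}

We take as input the factorization of Botts and Sterman~\cite{bs}, applied to all helicity projections as in Ref.~\cite{gpr}. We do not reprove it. There are $n$ hard vertices, at positions $b_a$ along the normal $\eta$ to the scattering plane. Vertex $a$ takes the same fraction $x_a$ from each hadron. Up to corrections of relative order $1/(Q|b|)$ in the integrand,
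\begin{equation}\label{fact}
{\cal A}=\frac{{\cal N}_n}{(stu)^{(n-1)/2}}
\int\frac{[dx]}{(x_1\cdots x_n)^2}\int d^{\,n-1}b\;
{\rm Tr}\Big[S(b)\prod_{a=1}^nH_a\prod_{i=1}^4\Psi_i(x,b)\Big].
\end{equation}
Here ${\cal N}_n$ is a constant, the trace sums over colors, helicities and flavor flows, and outgoing wave functions are conjugated. The factors have the following properties.

(a) $H_a$ is an infrared subtracted, on-shell, massless $2\to2$ amplitude. For quarks it obeys $dH_a/d\ln\mu=\Gamma H_a$, where through two loops~\cite{ir}
\begin{equation}\label{gamma}
\Gamma=\gamma_c\Big[4C_F\ln\frac{x_aQ}{\mu}+\Gamma_\theta\Big]+4\gamma^q,
\qquad
\Gamma_\theta=-\sum_{i<j}T_i\cdot T_j\;l_{ij}.
\end{equation}
The $T_i$ are color generators, $l_{ij}=\ln(-s_{ij}/s-i0)$, and $s_{ij}=(p_i+p_j)^2$ with all hadron momenta incoming. At lowest order $\gamma_c=\alpha_s/\pi$ and $4\gamma^q=-3C_F\alpha_s/\pi$.

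(b) $S$ is a vacuum expectation value of Wilson lines running from the vertices along the hadron momenta. It acts on color only.

(c) For mesons choose $\mu=\mu_b=2e^{-\gamma_E}/|b|$. Then $S=1+O(\alpha_s)$. The $\Psi_i$ depend on $Q$ only through the spin independent Collins--Soper factor~\cite{cs}, which is $\exp[O(\alpha_s^2(\mu_b))\ln(Q/\mu_b)]$ and tends to one at the saddle points below. The region $|b|\sim1/\Lambda$ is suppressed faster than any power of $Q$.

If several of the mesons are isoscalar, gluons can also enter the vertices. Such terms have a stronger Sudakov suppression, since $C_A>C_F$.

\subsection{Even helicity flip}

A rotation by $\pi$ about the direction of hadron $i$ reverses all separations, so
\[
\Psi_i(x,-b)=(-1)^{\lambda_i-\sigma_i}\,\Psi_i(x,b).
\]
This also holds for a two-gluon wave function, whose total parton helicity is even. Reflection in the scattering plane reverses the separations and leaves the directions of all Wilson lines unchanged, so $S(-b)=S(b)$. The $H_a$ do not depend on $b$, and they conserve $\sigma$.

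The integrand of Eq.~(\ref{fact}) therefore changes by $(-1)^{\Delta\lambda}$ under $b\to-b$. Hence {\it the factorized amplitude vanishes for odd $\Delta\lambda$, to all orders in $\alpha_s$, for mesons and for baryons.} This extends the double-flip rule of Ref.~\cite{gpr}, which was obtained from the Dirac structure of the $\pi$ and $\rho$ wave functions.

\subsection{Asymptotic behavior}

Consider mesons. Set $L=\ln(Q/\Lambda)$, $\ln(\mu_b/\Lambda)=vL$, and
\[
c=\frac{8C_F}{\beta_0}=\frac{32}{27},\qquad
\kappa=\frac{\beta_1}{2\beta_0^2}=\frac{32}{81},\qquad
F(v)=v-1-\ln v ,
\]
where $\beta_0=9$ and $\beta_1=64$. In terms of $r=\ln(\mu/\Lambda)$,
\[
\gamma_c=\frac{2}{\beta_0r}\Big[1-\kappa\frac{\ln r}{r}+O(1/r)\Big].
\]
We evolve each vertex from $x_aQ$ down to $\mu_b$. The first term of Eq.~(\ref{gamma}) gives, for the two vertices together, a factor $(x\bar x)^{c\ln v}e^{-E}$ with
\begin{equation}\label{sud}
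E=8C_F\int_{vL}^Ldr\,(L-r)\,\gamma_c
=2cL\,F(v)-2c\kappa\Big(\frac1v-1+\ln v\Big)\ln L+O(1).
\end{equation}
The $O(1)$ term tends to a smooth function of $v$. The rest of Eq.~(\ref{gamma}) gives at each vertex the color matrix
\begin{equation}\label{w}
e^{-w(\Gamma_\theta-3C_F)},\qquad
w=\int_{\mu_b}^{x_aQ}\frac{d\mu}{\mu}\frac{\alpha_s}{\pi}
\;\longrightarrow\;\frac{2}{\beta_0}\ln\frac1v .
\end{equation}
This matrix has a finite limit at fixed $v$. It affects the constant in the amplitude, but not the powers of $Q$ or $L$.

A term of given $\tau$ has the measure $|b|^\tau db\propto L\,e^{-(\tau+1)vL}dv$. The function $(\tau+1)v+2cF(v)$ is strictly convex. The position and value of its minimum are
\begin{equation}\label{delta}
v_\tau=\frac{2c}{2c+\tau+1},\qquad
\delta_\tau=2c\ln\Big(1+\frac{\tau+1}{2c}\Big).
\end{equation}
These are the exponents of Refs.~\cite{bs,gpr}, with $\delta_0=0.834$ and $\delta_2=1.939$.

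We now apply Laplace's method and keep the powers of $L$. At $v_\tau$ the second term of Eq.~(\ref{sud}) gives $L^{\kappa(\tau+1-\delta_\tau)}$. It displaces the saddle by $O(\ln L/L)$, which is a relative correction of order $\ln^2L/L$. The Jacobian gives $L$, the Gaussian integral $L^{-1/2}$, and the two hard couplings $L^{-2}$.

The coefficients and matrix elements of Eq.~(\ref{ope}) are evaluated at $\ln(\mu_b/\Lambda)=v_\tau L$. If their product over the four mesons runs as $L^{-\gamma}$, then
\begin{equation}\label{asym}
{\cal A}\;\propto\;Q^{-3-\delta_\tau}\,
L^{-3/2+\kappa(\tau+1-\delta_\tau)-\gamma}.
\end{equation}
For wave functions which vanish linearly at the endpoints, the $x$ integrand behaves as $(x\bar x)^{2-\delta_\tau/2}$. It is integrable for the values $\tau=0,2$ that we need.

The terms omitted from Eq.~(\ref{fact}) have an extra factor $1/(Q|b|)$. Up to logarithms they are at most of order $Q^{-4}$, like single scattering, and so lie a power below the terms with $\tau=0$.

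\section{The $m=2$ wave function of a tensor meson}

By Eq.~(\ref{bound}), helicity violation with $\tau=0$ requires a purely gluonic operator. We now compute its coefficient.

\subsection{Computation of the short distance coefficient}

Let $\epsilon=\mp(\xi\pm i\eta)/\sqrt2$, where $\xi$ is the transverse unit vector in the scattering plane. The twist two amplitude for aligned gluons is defined by~\cite{bk,bksv}
\begin{equation}\label{glue}
\langle0|G^{+i}(z_1)G^{+j}(z_2)|f_2(P,\pm2)\rangle
=f_T\,\epsilon^i\epsilon^j(P^+)^2\int_0^1dy\,
e^{-iP^+(yz_1^-+\bar yz_2^-)}\phi_T(y),
\end{equation}
with a sum over color and $\int_0^1\phi_T\,dy=1$. No symmetry forces $f_T$ to vanish, and we assume that it does not. For each flavor, with $z^+=0$, $z_\perp=b$ and Wilson lines understood, define
\begin{equation}
\langle0|\bar q(0)\,\{\gamma^+,\ \gamma^+\gamma_5\}\,q(z)|f_2\rangle
=P^+\int_0^1dx\,e^{-ixP^+z^-}\{\Psi_V,\ \Psi_A\}(x,b).
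\end{equation}
In this normalization a charged pion has asymptotically $|\Psi_A|=6x\bar xf_\pi$, with $f_\pi=131$~MeV.

In the gauge $A^+=0$, the matrix element of $A^iA^j$ is Eq.~(\ref{glue}) with $(P^+)^2\phi_T$ replaced by $-\phi_T/(y\bar y)$. The two gluons are collinear and transversely polarized, so they do not couple to the Wilson lines. They form a color singlet, so they cannot fuse into one gluon. At order $\alpha_s$ both must therefore attach to the quark line. Expanding the quark propagator to second order in the field gives
\begin{equation}\label{loop}
\Psi_{V,A}=\frac{ig^2f_T}{2}\int_0^1dy\,\frac{\phi_T(y)}{y\bar y}
\int\frac{dk^-d^2{\bf k}}{(2\pi)^4}\,
\frac{e^{i{\bf k}\cdot{\bf b}}\;N_{V,A}}{k^2\,(k-yP)^2\,(k-P)^2},
\end{equation}
where $k^+=xP^+$, the factor $1/2$ is the color trace, and
\[
N_{V,A}={\rm Tr}\big[\{\gamma^+,\ \gamma^+\gamma_5\}\,
\slashed k\,\slashed\epsilon\,(\slashed k-y\slashed P)\,
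\slashed\epsilon\,(\slashed k-\slashed P)\big].
\]
The braces list the two alternatives. The crossed graph is included through the symmetry $\phi_T(y)=\phi_T(\bar y)$.

Since $\epsilon^2=\epsilon\cdot P=0$, we have $\slashed\epsilon(\slashed k-y\slashed P)\slashed\epsilon=2(\epsilon\cdot k)\slashed\epsilon$. For the axial trace we also use $k_\xi\epsilon_\eta-k_\eta\epsilon_\xi=\pm i\,\epsilon\cdot{\bf k}$. Then
\begin{equation}
N_V=8P^+(2x-1)(\epsilon\cdot{\bf k})^2,\qquad
N_A=\pm8P^+(\epsilon\cdot{\bf k})^2 .
\end{equation}
The overall sign of $N_A$ depends on the convention for $\gamma_5$ and plays no role.

Neither numerator contains $k^-$. For $x<y$ only the pole of $k^2$ lies in the lower half plane. For $x>y$ only the pole of $(k-P)^2$ lies in the upper one. Taking these residues,
\[
\int\frac{dk^-}{2\pi}\frac{1}{k^2(k-yP)^2(k-P)^2}
=\frac{-i\,R(x,y)}{2P^+{\bf k}^4},\qquad
R(x,y)=\min\Big(\frac xy,\frac{\bar x}{\bar y}\Big).
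\]
The transverse integral needs no regulator. With $\hat b={\bf b}/|b|$,
\[
\int\frac{d^2{\bf k}}{(2\pi)^2}\,e^{i{\bf k}\cdot{\bf b}}
\frac{(\epsilon\cdot{\bf k})^2}{{\bf k}^4}
=-\frac{(\epsilon\cdot\hat b)^2}{2\pi}\int_0^\infty\frac{dk}{k}J_2(k|b|)
=-\frac{(\epsilon\cdot\hat b)^2}{4\pi}.
\]
Collecting the factors, we obtain
\begin{equation}\label{wf}
\begin{split}
\{\Psi_V,\ \Psi_A\}&=-\frac{\alpha_s}{\pi}f_T\,(\epsilon\cdot\hat b)^2\,
\{2x-1,\ \pm1\}\,W(x),\\
W(x)&=\int_0^1dy\,R(x,y)\frac{\phi_T(y)}{y\bar y},
\end{split}
\end{equation}
with $\alpha_s$, $f_T$ and $\phi_T$ taken at $\mu_b$.

This wave function has $m=\pm2$ and no power of $|b|$. Its azimuthal average is zero, so it does not contribute to a quark distribution amplitude. Independent scattering, however, evaluates it at $\hat b=\pm\eta$, where $(\epsilon\cdot\hat b)^2=-1/2$ for either sign.

The normalization of Eq.~(\ref{loop}) can be checked independently. Replace $f_T\epsilon^i\epsilon^j$ by $f\delta^{ij}/2$, so that the gluon energy--momentum tensor has the matrix element $\Theta_g^{++}=f(P^+)^2$. At the pole $N_V$ becomes $4P^+{\bf k}^2\nu$, with $\nu=2x-1-y$ for $x<y$ and $\nu=2x-y$ for $x>y$. The transverse integral is now logarithmic, and
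\[
\int_0^1dx\,(2x-1)\,R\,\nu=\tfrac23\,y\bar y .
\]
Since $\Theta_q^{++}=\frac12(P^+)^2\int dx\,(2x-1)\Psi_V$, we get $d\Theta_q/d\ln\mu^2=(\alpha_s/6\pi)\Theta_g$. This is the known mixing coefficient for one flavor.

\subsection{Asymptotic form}

At large scales $\phi_T\to30y^2\bar y^2$, and $f_T\propto\alpha_s^{\,18/\beta_0-1}$~\cite{bk}. For three flavors this is $f_T\propto\alpha_s$. Then
\[
W(x)\to30\Big[\bar x\int_0^xy\,dy+x\int_x^1\bar y\,dy\Big]=15x\bar x ,
\]
and along the normal to the scattering plane
\begin{equation}\label{feff}
\{\Psi_V,\ \Psi_A\}\to6x\bar x\,f_{\rm eff}\,\{2x-1,\ \pm1\},\qquad
f_{\rm eff}=\frac{5}{4\pi}\,\alpha_s(\mu_b)f_T(\mu_b).
\end{equation}
The axial part is the wave function of a helicity zero pseudoscalar which couples to every flavor with the decay constant $\pm f_{\rm eff}$. In Eq.~(\ref{asym}) it contributes $\tau=0$ and $\gamma=2$.

\section{Helicity violating processes}

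\subsection{$K^+\pi^-\to K^0f_2$: hard amplitudes}

Let $\lambda$ be the helicity of the $f_2$. Parity gives ${\cal A}_{-\lambda}=-(-1)^\lambda{\cal A}_\lambda$, so the helicity conserving amplitude ${\cal A}_0$ vanishes identically. The amplitudes ${\cal A}_{\pm1}$ are power corrections by section~3.2. We compute ${\cal A}_{\pm2}$ together with the amplitude for $K^+\pi^-\to K^0\pi^0$, and define $t=(p_{K^+}-p_{K^0})^2$.

The gluons of the $f_2$ cannot enter the vertices directly, since each vertex would then have three fermion legs. Both vertices thus have four quark legs, and the quark lines form closed loops through the mesons. A loop through one meson alone is impossible, because its two partons go to different vertices. A loop through the $f_2$ or $\pi^0$ and one other meson is forbidden by flavor. There is therefore a single loop through all four mesons.

Number the mesons $1,\dots,4$ along this loop. One vertex contains the lines $(12)$ and $(34)$, and the other contains $(23)$ and $(41)$. The $f_2$ or $\pi^0$ can sit on the up, down or strange line, and then $s_{13}=s$, $u$ or $t$ respectively. Up to a common phase, these three orderings have the weights
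\begin{equation}\label{weights}
\pm f_{\rm eff}\,(1,1,1)\ \hbox{ for the $f_2$},\qquad
\frac{f_\pi}{\sqrt2}\,(1,-1,0)\ \hbox{ for the $\pi^0$}.
\end{equation}

With four axial projections the matrices $\gamma_5$ cancel in pairs, leaving
\[
{\rm Tr}[\slashed p_1\gamma^\mu\slashed p_2\gamma^\nu
\slashed p_3\gamma_\mu\slashed p_4\gamma_\nu]
=-8\,p_2\!\cdot\!p_4\,{\rm Tr}[\slashed p_1\slashed p_3]=-8s_{13}^2 .
\]
With $\Psi_V$ one $\gamma_5$ remains, and the same steps give ${\rm Tr}[\gamma_5\slashed p_1\slashed p_3]=0$. Including the two gluon propagators, each ordering contributes $s_{13}^2/(s_{12}s_{14})$ times a color factor. These functions agree with the mixed channel terms found for $\pi\pi$ scattering in Ref.~\cite{gpr}.

\subsection{Color evolution and asymptotic ratio}

We use the color basis $e_1=\delta_{12}\delta_{34}$, $e_2=\delta_{14}\delta_{23}$. Joining the two vertices through singlet mesons defines a bilinear form with $\langle e_1,e_1\rangle=\langle e_2,e_2\rangle=9$ and $\langle e_1,e_2\rangle=3$. The lowest order color tensors of the two vertices are
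\[
h=-\tfrac16e_1+\tfrac12e_2,\qquad h'=\tfrac12e_1-\tfrac16e_2 .
\]
The Fierz identity gives
\[
T_1\!\cdot\!T_2\,e_1=-\tfrac43e_1,\qquad
T_1\!\cdot\!T_2\,e_2=-\tfrac12e_1+\tfrac16e_2 .
\]
The same relations hold for $T_1\cdot T_4$ with $e_1\leftrightarrow e_2$, and color conservation fixes the other products. With $X=l_{12}-l_{13}$ and $Y=l_{14}-l_{13}$, both vertices have
\[
\Gamma_\theta=\tfrac83\,l_{13}+\tfrac76(X+Y)+M,\qquad
M=\begin{pmatrix}\frac32(X-Y)&X\\ Y&-\frac32(X-Y)\end{pmatrix}.
\]
The imaginary parts of $\Gamma_\theta$ are the color phases of Refs.~\cite{pr,bs}.

The matrix $M$ is symmetric with respect to the bilinear form. By Eq.~(\ref{w}), the color factor is therefore proportional to $\langle h',e^{-2w\Gamma_\theta}h\rangle$. To evaluate it we use
\[
M^2=D^2\equiv\tfrac94(X-Y)^2+XY,\qquad
\langle h',h\rangle=-\tfrac23,\qquad
\langle h',Mh\rangle=X+Y .
\]
The factor $-\frac23\exp[-\frac73w(l_{12}+l_{13}+l_{14})]$ is common to the three orderings. Once it is removed, each ordering contributes
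\begin{equation}\label{B}
B_{s_{13}}=\frac{s_{13}^2}{s_{12}s_{14}}\;e^{5wl_{13}/3}
\Big[\cosh2wD+\frac32(X+Y)\frac{\sinh2wD}{D}\Big].
\end{equation}

Both reactions have $\tau=0$, so they share the saddle point $v_0=64/91$. By Eq.~(\ref{feff}) they also have the same asymptotic dependence on $x$. The Sudakov factor, the $x$ integral and ${\cal N}_2$ thus cancel in the ratio. Using the weights (\ref{weights}), we arrive at
\begin{equation}\label{main}
\boxed{\;
\left|\frac{{\cal A}\big(K^+\pi^-\to K^0f_2(\pm2)\big)}
{{\cal A}(K^+\pi^-\to K^0\pi^0)}\right|
\simeq\frac{5\sqrt2}{4\pi}\,\frac{\alpha_s(\mu_*)\,|f_T(\mu_*)|}{f_\pi}
\left|\frac{B_s+B_t+B_u}{B_s-B_u}\right|\;}
\end{equation}
where
\[
\mu_*=\Lambda\,(Q/\Lambda)^{64/91},\qquad
w=\tfrac29\ln\tfrac{91}{64}=0.0782 .
\]
The relative error vanishes as $Q\to\infty$. It does so slowly, because it includes the approach of the distribution amplitudes to their asymptotic forms. The right hand side falls as $1/\ln^2(Q/\Lambda)$.

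It remains to verify that the angular factor does not vanish. At $w=0$ its numerator would be $(s^3+t^3+u^3)/(stu)=3$. At the actual value of $w$ and $\theta=90^\circ$, with $\zeta=\ln2-i\pi$, Eq.~(\ref{B}) gives
\begin{align*}
B_s&=4e^{-5i\pi w/3}\big(2e^{-2w\zeta}-e^{2w\zeta}\big)\approx4.39+4.08\,i,\\
B_t=B_u&=-\tfrac12\,2^{-5w/3}e^{3w\zeta}\approx-0.40+0.36\,i .
\end{align*}
The angular factor is $0.99$, and the ratio (\ref{main}) is $0.56\,\alpha_s|f_T|/f_\pi$. The numerator and denominator are analytic for $0<\theta<\pi$, so they can vanish at isolated angles at most.

Thus {\it the $f_2$ is asymptotically produced with helicity $\pm2$ only, and with the same power of $Q$ as the leading helicity conserving reactions.}

\subsection{$\pi\pi\to\rho_R\rho_R$}

For the reaction of Ref.~\cite{gpr}, in which both $\rho$ mesons have helicity $+1$, we have $n_g=0$. Eq.~(\ref{bound}) then requires $\tau\ge2$, so no higher order term in Eq.~(\ref{fact}) can lower the exponent $\delta_2-\delta_0=1.10$. Eq.~(\ref{asym}) also fixes the logarithm left open there. Relative to $\pi\pi\to\pi\pi$, each term behaves as
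\begin{equation}\label{K}
Q^{-1.10}L^K,\qquad K=\kappa\,(2-\delta_2+\delta_0)-\gamma=0.354-\gamma .
\end{equation}

At small $b$ the $m=1$ wave functions reduce to twist three distribution amplitudes~\cite{tw3}. For the pion the leading coupling is $f_\pi m_\pi^2/(m_u+m_d)$, which is finite in the chiral limit and runs as $L^{4/9}$. For the transverse $\rho$ it is $f_\rho m_\rho$, which does not run. The quark--gluon couplings decrease with the scale. The $m=0$ wave function of the transverse $\rho$ has the coupling $f_\rho^\perp\propto L^{-4/27}$. Hence
\[
\begin{array}{l|ccc}
\hbox{mesons with $|m|=1$} & \pi\pi & \pi\rho & \rho\rho\\ \hline
-\gamma & 16/27 & 8/27 & 0\\
K & 0.95 & 0.65 & 0.35
\end{array}
\]
One further term contains the $m=2$ wave function of a $\rho$. It also obeys Eq.~(\ref{K}), but its $\gamma$ involves twist four anomalous dimensions, which we have not analyzed.

\section{Baryons and experimental outlook}

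\subsection{Double flip in $pp\to pp$}

Baryons have three vertices on a line, and the two gaps between them need not be comparable. Here we determine the power of $Q$ only. For this it is enough to use the one-gluon Sudakov exponent with a running coupling.

A soft gluon of transverse momentum ${\bf k}$ couples to a hadron through $J=\sum_aT_ae^{i{\bf k}\cdot{\bf b}_a}$. Color neutrality gives
\[
J^\dagger\!\cdot J=-2\sum_{a<a'}T_a\!\cdot\!T_{a'}\,
\big[1-\cos{\bf k}\cdot({\bf b}_a-{\bf b}_{a'})\big],
\]
which is the dipole form known from multiparton rapidity evolution~\cite{dip}. The weight $-2T_a\cdot T_{a'}$ is $2C_F$ in a meson and $C_F$ for each pair in a baryon. Comparison with Eq.~(\ref{sud}) shows that each pair contributes $cLF(v)$ to $E$, with $v$ set by its own separation.

Let $v'$ correspond to the smaller gap and $v\le v'$ to the larger one. The third separation is within a factor two of the larger gap. Closing the smaller gap produces at most logarithmic singularities, because no operator with the baryon number of two quarks has twist below two. A term of given $\tau$ is thus bounded, up to logarithms, by the $\tau$-th power of the larger gap. The amplitude is then of order $Q^{-6-\delta^B_\tau}$, where
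\begin{equation}
\delta^B_\tau=\min_{0<v\le v'\le1}
\Big\{\big[v'+cF(v')\big]+\big[(\tau+1)v+2cF(v)\big]\Big\}.
\end{equation}

The two brackets are separately minimal at $v'=c/(c+1)$ and $v=v_\tau$. These values satisfy $v\le v'$ exactly when $\tau\ge1$. For $\tau=0$, convexity places the minimum on the boundary $v=v'$, which is the symmetric saddle point of Ref.~\cite{bs}. Therefore
\[
\delta^B_0=3c\ln\Big(1+\frac{2}{3c}\Big)=1.587,\qquad
\delta^B_2=c\ln\Big(1+\frac1c\Big)+\delta_2=2.664 .
\]
A double flip requires $\tau\ge2$. Up to logarithms,
\begin{equation}\label{pp}
\frac{{\cal A}(++\to--)}{{\cal A}(++\to++)}=O\big(Q^{-1.077}\big),
\end{equation}
to be compared with $Q^{-2}$ in single scattering~\cite{jmy}. We have not computed the coefficient, so Eq.~(\ref{pp}) gives the leading allowed power.

At the double-flip saddle point the two gaps scale as $Q^{-0.54}$ and $Q^{-0.44}$. Two of the quarks are parametrically closer to each other than to the third. Diquarks have been put into independent scattering as a model~\cite{jak}; here the Sudakov factor selects such a configuration. Forcing equal gaps would give the slightly larger exponent $3c\ln[1+4/(3c)]-\delta_0^B=1.093$.

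The single flip amplitude vanishes in Eq.~(\ref{fact}) by section~3.2. An analyzing power in $pp$ scattering must therefore come from corrections to that formula.

\subsection{Outlook}

Eq.~(\ref{main}) is an asymptotic statement. With the rough estimate $f_T\approx20$~MeV of Ref.~\cite{bksv} and $\alpha_s\approx0.4$, the ratio at $90^\circ$ is about $0.03$. Higher twist terms may well be larger at accessible energies, and we do not claim to explain existing spin data.

The wave function (\ref{wf}) does not depend on the reaction. It also enters $\pi^-p\to f_2n$, whenever the quark and antiquark of the meson come from different vertices. We have not computed the hard amplitudes for that case. Unless they cancel, the helicity two elements of the $f_2$ density matrix should decrease only logarithmically with energy. For the isovector $a_2$, which has no two-gluon component, Eq.~(\ref{bound}) requires a power decrease. Comparing the decay distributions of these two mesons at fixed angle would therefore test the mechanism. The coupling $f_T$ can be measured independently in $\gamma^*\gamma\to f_2$~\cite{bk,bksv}.

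\end{document}
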